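\documentclass[12pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hh}{\mathcal{H}^1}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ass}[equation]{Assumption}
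\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Denjoy and Vitushkin in several parameters]{The Denjoy and Vitushkin conjectures for multi-parameter Cauchy integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B20, 30C85, 32A26}
\keywords{Multi-parameter singular integral, non-homogeneous analysis, analytic capacity}

\begin{document}

\begin{abstract}
We study removable singularities of $\dbar_1\cdots\dbar_n u=0$ inside products of sets of finite length. For bounded solutions and $n\ge2$, we disprove the analogues of Denjoy's conjecture, Vitushkin's conjecture and the semiadditivity of analytic capacity. We then prove Vitushkin's conjecture in a slightly larger class of solutions, which is little bmo when $n=2$, and show that the growth allowed in this class is sharp.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

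The subject of this paper is the geometric side of the non-homogeneous theory of multi-parameter singular integrals. We ask whether the $L^2$ boundedness of the multiple Cauchy integral detects removable singularities, as it does in one parameter.

Removability is the problem for which non-homogeneous analysis was developed. Denjoy conjectured that a compact subset of a rectifiable curve is removable for bounded analytic functions only if it has zero length. This follows from the theorem of Calder\'on \cite{Ca}. Vitushkin's conjecture, that a set of finite length is removable exactly when it is purely unrectifiable, was proved by David \cite{Da}. Building on the $Tb$ theory of Nazarov, Treil and Volberg (see \cite{NTV2,To2}), Tolsa \cite{To1} then showed that analytic capacity is semiadditive. Behind all three results is one principle: a compact set is non-removable if and only if it carries a non-zero measure of linear growth whose Cauchy integral is bounded on $L^2$.

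In product spaces the $L^2$ theory is in place. Journ\'e \cite{Jo} proved the $T1$ theorem for Lebesgue measure. Hyt\"onen and Martikainen \cite{HM} proved it for products of two upper doubling measures, and this was carried over to quasimetric spaces in \cite{LNWW}. The model operator of \cite{HM} has the kernel $(z_1z_2)^{-1}$, which is, up to a constant, the fundamental solution of $\dbar_1\dbar_2$. It is therefore natural to ask for the bi-parameter versions of the three theorems above. We have not found this question treated in the literature. For sets of the form $E_1\times E_2$ it is answered by taking tensor products, so its content lies in the sets without product structure.

We answer it, in any number of parameters, for arbitrary compact subsets of a product of sets of finite length. For bounded solutions all three theorems are false. The torus $\T^2$, for example, is the union of two removable Borel sets, and it has removable compact subsets of almost full measure. The principle above is restored when $L^\infty$ is replaced by a class $\B_n$, where $\B_1=L^\infty$ and $\B_2$ is the little bmo space of Cotlar and Sadosky \cite{CS}. For this class, non-removability, rectifiability and $L^2$ boundedness on a subset are equivalent. The solutions that we construct grow at most like $\log^{n-1}$ of the reciprocal distance, and no smaller rate is possible.

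In one parameter, the passage from $L^2$ bounds to bounded functions goes through the weak type $(1,1)$ inequality and a duality argument. This argument was used by Uy \cite{Uy}, Kislyakov \cite{Ki} and Davie and {\O}ksendal \cite{DO}, and we use it too. The multiple conjugate function is well known not to be of weak type $(1,1)$ (see \cite{Zh}), but that only rules out one method of proof. Our main step is an approximation theorem. Every measurable function on a product of at least two Lipschitz graphs is a limit in measure of sums
\[
 \sum_m \frac{c_m}{(z_{m,1}-x_1)\cdots(z_{m,n}-x_n)}
 \qquad\text{with}\qquad \sum_m|c_m|\to0 .
\]
We place the poles at random, in the spirit of Stein \cite{St}. The resulting sums have Cauchy distributed values, and we use the recurrence of the Cauchy random walk \cite{CF} to steer them towards the prescribed function.

We do not solve the Painlev\'e problem for arbitrary compact subsets of $\C^n$; see Remark~\ref{rem:scope}. The negative results rest on the approximation theorem, which is proved from scratch. The positive result relies on deep one-parameter theorems, which are stated in Section~\ref{sec:strategy}.

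\section{The main theorems}

We first fix the equation, the classes of solutions and the sets.

\subsection{Removable sets}

On $\C^n$ let $\Dd=\dbar_1\cdots\dbar_n$. For a compactly supported distribution $T$ we set $\Ca T=(z_1\cdots z_n)^{-1}*T$, so that $\Dd\Ca T=\pi^nT$. For a finite measure $\sigma$ this reads
\[
 \Ca\sigma(z)=\int\frac{d\sigma(x)}{(z_1-x_1)\cdots(z_n-x_n)} .
\]
When $n=1$ we write $C$ in place of $\Ca$. The closed disc with centre $x$ and radius $r$ is $B(x,r)$, and $\Hh$ denotes length.

\begin{defn}
Let $X\subset L^1_{\rm loc}(\C^n)$. A compact set $E$ is \emph{$X$-removable} if every $u\in X$ with $\spt\Dd u\subset E$ satisfies $\Dd u=0$. An arbitrary set is $X$-removable if all its compact subsets are. The \emph{capacity} of $A\subset\C^n$ is
\[
 \gamma_n(A)=\sup\{|\langle T,1\rangle|:\ \spt T\text{ is a compact subset of }A,\ \|\Ca T\|_\infty\le1\}.
\]
\end{defn}

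An $L^\infty$-removable set has capacity zero. On sets of zero area, $\gamma_1$ is the usual analytic capacity $\gamma$.

\begin{defn}[The class $\B_n$]
An \emph{atom} is a function $a$ on $\C$ which is supported in a disc of radius $r$ and satisfies $|a|\le r^{-2}$ and $\int a=0$. A function $u\in L^1_{\rm loc}(\C^n)$ belongs to $\B_n$ if
\[
 \|u\|_{\B_n}:=\sup\Big|\int_{\C^n}u(z)\,a_1(z_1)\cdots a_n(z_n)\,dz\Big|<\infty .
\]
In the supremum one of the factors, in any position, is a bounded and compactly supported function of $L^1$ norm at most one. The remaining factors are atoms.
\end{defn}

Clearly $L^\infty\subset\B_n$ and $\B_1=L^\infty$. The class $\B_2$ consists of the functions that are in BMO in each variable, uniformly in the other one. This is little bmo.

\subsection{Products of sets of finite length}

\begin{ass}
The sets $E_1,\dots,E_n\subset\C$ are compact and $\Hh(E_i)<\infty$. We write
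\[
 \mathbf E=E_1\times\dots\times E_n,\qquad \mu_i=\Hh|_{E_i},\qquad \mu=\mu_1\times\dots\times\mu_n .
\]
Moreover, $E_i=R_i\cup U_i$ is a partition into Borel sets, with $R_i$ rectifiable and $U_i$ purely unrectifiable, and $\mathbf R=R_1\times\dots\times R_n$.
\end{ass}

No doubling condition or lower density bound is imposed. For $\epsilon=(\epsilon_1,\dots,\epsilon_n)\in(0,\infty)^n$ let
\[
 \Ca_\epsilon f(x)=\int f(y)\prod_{i=1}^n\frac{1_{\{|x_i-y_i|>\epsilon_i\}}}{x_i-y_i}\,d\mu(y).
\]
We say that $\Ca$ is \emph{bounded on $G\subset\mathbf E$} if the operators $1_G\Ca_\epsilon1_G$ are bounded on $L^2(\mu)$, uniformly in $\epsilon$.

\begin{thm}[Vitushkin's conjecture holds in $\B_n$]\label{thm:A}
Let $n\ge1$. For a compact set $E\subset\mathbf E$ the following are equivalent.
\begin{enumerate}
\item[(i)] $E$ is not $\B_n$-removable.
\item[(ii)] $\mu(E\cap\mathbf R)>0$.
\item[(iii)] $\Ca$ is bounded on some Borel set $G\subset E$ with $\mu(G)>0$.
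\end{enumerate}
\end{thm}

For $n=1$ this is the classical theorem. For $n\ge2$ it fails for bounded solutions, on every product of positive capacity.

\begin{thm}[It fails in $L^\infty$]\label{thm:B}
Let $n\ge2$. Then $\mathbf E$ is the union of two $L^\infty$-removable Borel sets. For every $\varepsilon>0$ there is an $L^\infty$-removable compact set $F\subset\mathbf E$ with $\mu(\mathbf E\setminus F)<\varepsilon$.
\end{thm}

Tensor products give $\gamma_n(\mathbf E)\ge\prod_i\gamma(E_i)$. Hence $\gamma_n$ is not semiadditive. This remains so for compact sets, by Corollary~\ref{cor:compact}.

\subsection{The sharp growth}\label{sec:curves}

A \emph{Lipschitz graph} is the image of $[0,1]$ under $\zeta(t)=\alpha(t+iA(t))+\beta$, where $A$ is real and Lipschitz, $\alpha,\beta\in\C$ and $\alpha\ne0$. Let each $\Gamma_i$ be either a Lipschitz graph or the unit circle $\T$. Put $\Omega_i=\C\setminus\Gamma_i$ in the first case and $\Omega_i=\D$ in the second. We write $\Gamma=\prod_i\Gamma_i$ and $\Omega=\prod_i\Omega_i$, let $\nu$ be the product of the length measures on $\Gamma$, and set
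\[
 L(z)=\log\Big(e+\frac1{\min_i\dist(z_i,\Gamma_i)}\Big),\qquad z\in\Omega .
\]

\begin{thm}\label{thm:C}
Let $n\ge2$.
\begin{enumerate}
\item For every compact $E\subset\Gamma$ there is $f$ with $0\le f\le1_E$ and $\int f\,d\nu\ge\nu(E)/2$ such that $|\Ca(f\nu)|\le C_\Gamma L^{n-1}$ in $\Omega$.
\item Let $\omega\colon[1,\infty)\to[1,\infty)$ be non-decreasing with $\omega(t)=o(t^{n-1})$, and let $\varepsilon>0$. There is a compact $F\subset\Gamma$ with $\nu(\Gamma\setminus F)<\varepsilon$ such that the only complex measure $\sigma$ on $F$ with $\Ca\sigma=O(\omega(L))$ in $\Omega$ is $\sigma=0$.
\end{enumerate}
\end{thm}

For $\Gamma=\T^n$, the function $\Ca\sigma$ on $\D^n$ is, up to sign, the Riesz projection of $\bar x_1\cdots\bar x_n\sigma$. So there are compact subsets of $\T^n$, $n\ge2$, of almost full measure which carry no non-zero measure with bounded Riesz projection.

\begin{rem}\label{rem:scope}
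Outside products of sets of finite length, new non-removable sets appear. Let $\sigma$ be the area measure on the diagonal disc $\{(x,x):|x|\le1\}\subset\C^2$. Then $\Ca\sigma(z)=(h(z_1)-h(z_2))/(z_2-z_1)$, where $h=C1_{\D}$ is Lipschitz, so $\Ca\sigma$ is bounded. Yet the diagonal is a null set for every product of non-atomic measures. We have no characterization that covers such sets.
\end{rem}

\section{Strategy of the proof}\label{sec:strategy}

\subsection{One-parameter results}

We use the following known theorems. In them $K\subset\C$ is a Borel set with $\Hh(K)<\infty$, and $C_\epsilon$ is the Cauchy integral truncated to $|x-y|>\epsilon$.

\begin{enumerate}
\item[(F1)] For $\Hh$-almost every $x\in K$ we have
$1\le\limsup_{r\to0}\Hh(K\cap B(x,r))/r\le2$. If $K$ is rectifiable, then it is covered, up to a set of zero length, by countably many Lipschitz graphs. See \cite{Ma}.
\item[(F2)] On a Lipschitz graph and on the circle, the operators $C_\epsilon$ are uniformly bounded on $L^2$ of the length measure \cite{CMM}.
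\item[(F3)] Let $\lambda$ be a measure with $\lambda(B(x,r))\lesssim r$, and let the $C_\epsilon$ be uniformly bounded on $L^2(\lambda)$. Then there is $A$ such that
$\lambda\{|C_\epsilon\sigma|>t\}\le A\|\sigma\|/t$ for all finite complex measures $\sigma$ and all $\epsilon,t>0$. See \cite{NTV1} and \cite[Chapter 2]{To2}.
\item[(F4)] If the $C_\epsilon$ are uniformly bounded on $L^2(\Hh|_K)$, then $K$ is rectifiable \cite{MV,Le}.
\item[(F5)] We have $\gamma(K)\le\Hh(K)$, and $\gamma(K)=0$ if $K$ is purely unrectifiable \cite{Da}. For Borel sets, $\gamma(K_1\cup K_2)\lesssim\gamma(K_1)+\gamma(K_2)$ with an absolute constant \cite{To1}. Here the capacity of a Borel set is the supremum of the capacities of its compact subsets.
\end{enumerate}

\subsection{Localization}

For $\varphi\in C_c^\infty(\C)$, Vitushkin's localization operator is
\begin{equation}\label{eq:V}
 V_\varphi v=\frac1\pi C(\varphi\dbar v)=\varphi v-\frac1\pi C(v\dbar\varphi).
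\end{equation}
If $\spt\varphi\subset B(x,r)$, the last expression shows that $\|V_\varphi v\|_\infty\lesssim r\|\nabla\varphi\|_\infty\|v\|_\infty$. Applying such an operator in each variable, we get for $\varphi=\varphi_1\otimes\dots\otimes\varphi_n$ that
\begin{equation}\label{eq:loc}
 u\in L^\infty(\C^n)\quad\Longrightarrow\quad \Ca(\varphi\Dd u)\in L^\infty(\C^n).
\end{equation}

\begin{lem}\label{lem:Baire}
A countable union of $L^\infty$-removable compact sets $F_m$ is $L^\infty$-removable.
\end{lem}

\begin{proof}
Suppose that $u\in L^\infty$ and that $K=\spt\Dd u$ is a non-empty compact subset of $\bigcup_mF_m$. By Baire's theorem there are an open polydisc $P$ and an index $m$ with $\emptyset\ne K\cap P\subset F_m$. Choose $\varphi=\varphi_1\otimes\dots\otimes\varphi_n\in C_c^\infty(P)$ equal to one near a point of $K$. Then $\varphi\Dd u$ is non-zero and supported in $F_m$. By \eqref{eq:loc}, this contradicts the removability of $F_m$.
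\end{proof}

\subsection{Outline}

Section~\ref{sec:poles} contains the approximation theorem and the proof of Theorem~\ref{thm:C}(2). In Section~\ref{sec:B} we construct solutions in $\B_n$ and determine the structure of all such solutions. This gives Theorem~\ref{thm:C}(1) and the equivalence of (i) and (ii) in Theorem~\ref{thm:A}. Theorem~\ref{thm:B} is deduced in Section~\ref{sec:bounded}, and condition (iii) is treated in Section~\ref{sec:L2}.

\section{Sums of poles}\label{sec:poles}

In this section $n\ge2$, and $\Gamma$, $\Omega$ and $\omega$ are as in Theorem~\ref{thm:C}. Let $\zeta_i\colon[0,1]\to\Gamma_i$ be the parametrization of Section~\ref{sec:curves}, or $\zeta_i(t)=e^{2\pi it}$ for the circle. Then $|\zeta_i'|\sim1$ almost everywhere, and
\begin{equation}\label{eq:chord}
 |\zeta_i(a)-\zeta_i(t)|\ge c_t|a-t|,\qquad a\in[0,1],\ t\in(0,1),
\end{equation}
with $c_t>0$. For $0<\eta<1$ put $\zeta_i^\eta=\zeta_i+i\alpha\eta$ for a graph and $\zeta_i^\eta=(1-\eta)\zeta_i$ for the circle. The values of $\zeta_i^\eta$ lie in $\Omega_i$, and
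\begin{equation}\label{eq:shift}
 |\zeta_i^\eta(a)-\zeta_i(a)|\sim\dist(\zeta_i^\eta(a),\Gamma_i)\sim\eta .
\end{equation}
We identify functions on $\Gamma$ with functions on $Q=[0,1]^n$. Under this identification $\nu$ is comparable to the Lebesgue measure $|\cdot|$.

\begin{defn}
A \emph{sum of poles} is a finite sum
\[
 S(x)=\sum_m c_m\prod_{i=1}^n\frac1{z_{m,i}-x_i},\qquad x\in\Gamma,
\]
with $c_m\in\C$ and $z_m\in\Omega$. Its \emph{weight} is $\sum_m|c_m|\,\omega(L(z_m))$.
\end{defn}

A sum of poles is continuous on $\Gamma$. For every complex measure $\sigma$ on $\Gamma$,
\begin{equation}\label{eq:dual}
 \int S\,d\sigma=\sum_mc_m\,\Ca\sigma(z_m).
\end{equation}

\begin{thm}[Approximation]\label{thm:approx}
For every measurable $\rho\colon Q\to\R$ and every $\varepsilon>0$ there is a sum of poles $S$ of weight less than $\varepsilon$ such that $|\{|S-\rho|>\varepsilon\}|<\varepsilon$.
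\end{thm}

\subsection{Random poles}

Let $X$ be a real random variable with the Cauchy density $P(x)=\pi^{-1}(1+x^2)^{-1}$, so that $\E e^{i\xi X}=e^{-|\xi|}$. Put $\kappa=2^{n-1}\pi/(n-1)!$.

\begin{lem}\label{lem:random}
Let $\phi\colon Q\to\C$ be continuous. There are random sums of poles $S_M$, $M\ge3$, whose weights tend to zero uniformly as $M\to\infty$, and such that for almost every $t\in Q$,
\[
 S_M(t)\longrightarrow\frac{\kappa\,\phi(t)}{\zeta_1'(t_1)\cdots\zeta_n'(t_n)}\,X\quad\text{in distribution.}
\]
\end{lem}

\begin{proof}
Let $a_1,\dots,a_M$ be uniformly distributed on $Q$, let $\sigma_1,\dots,\sigma_M$ be random signs, and let all these variables be independent. With $b=M\log^{n-1}M$ and $\eta=M^{-2n-2}$, define
\[
 S_M(t)=\frac1b\sum_{m=1}^M\sigma_m\,\phi(a_m)\prod_{i=1}^n\frac1{\zeta_i^\eta(a_{m,i})-\zeta_i(t_i)} .
\]
By \eqref{eq:shift}, the weight is at most $\|\phi\|_\infty\,\omega(C\log M)/\log^{n-1}M$, which tends to zero.

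Fix $t\in(0,1)^n$ such that all the derivatives $\zeta_i'(t_i)$ exist and are non-zero. The implicit constants below may depend on $t$ and $\phi$.

\emph{Moving the poles to the curves.} Let $\tilde S_M$ be the same sum with $\zeta_i$ in place of $\zeta_i^\eta$. With probability at least $1-2n/M$, we have $|a_{m,i}-t_i|\ge M^{-2}$ for all $m$ and $i$. On this event, and for large $M$, \eqref{eq:chord} and \eqref{eq:shift} show that the corresponding products in the two sums differ by $O(\eta M^{2n+2})=O(1)$. Hence $S_M(t)-\tilde S_M(t)=O(M/b)\to0$ there. It therefore suffices to find the limit law of $\tilde S_M(t)$.

\emph{The characteristic function.} Write $\Pi(a)=\prod_i(a_i-t_i)$ and
\[
 q(a)=\phi(a)\prod_{i=1}^n\frac{a_i-t_i}{\zeta_i(a_i)-\zeta_i(t_i)},\qquad
 q_0=\frac{\phi(t)}{\zeta_1'(t_1)\cdots\zeta_n'(t_n)} .
\]
The function $q$ is bounded, and $q(a)\to q_0$ as $a\to t$. Fix $\xi\in\C$ and put $\beta(a)=\Re(\bar\xi q(a))$ and $\beta_0=\Re(\bar\xi q_0)$. By independence,
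\[
 \E\exp\big(i\Re(\bar\xi\tilde S_M(t))\big)=(1-I_M)^M,\qquad
 I_M=\int_Q\Big(1-\cos\frac{\beta(a)}{b\,\Pi(a)}\Big)\,da .
\]
The characteristic function of $\kappa q_0X$ at $\xi$ is $e^{-\kappa|\beta_0|}$. So we need to show that
\begin{equation}\label{eq:IM}
 MI_M\to\kappa|\beta_0| .
\end{equation}

The image of the Lebesgue measure on $[-\delta,\delta]^k$ under $y\mapsto|y_1\cdots y_k|$ has the density
\begin{equation}\label{eq:density}
 \frac{2^k}{(k-1)!}\log^{k-1}\frac{\delta^k}{x},\qquad 0<x<\delta^k .
\end{equation}
In particular,
\begin{equation}\label{eq:tail}
 \int_{[-1,1]^k}\min\Big(1,\frac{\tau^2}{|y_1\cdots y_k|^2}\Big)\,dy\lesssim\tau\log^{k-1}\frac1\tau,\qquad 0<\tau<\frac12 .
\end{equation}

Let $\delta>0$ be so small that $Q_\delta=t+[-\delta,\delta]^n\subset Q$. On $Q\setminus Q_\delta$ one of the factors of $\Pi$ exceeds $\delta$ in absolute value. By \eqref{eq:tail} with $k=n-1$, this region contributes $O_\delta(b^{-1}\log^{n-2}b)=o(1/M)$ to $I_M$.

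On $Q_\delta$ we replace $\beta$ by $\beta_0$. Let $\theta_\delta^2=\sup_{Q_\delta}|\beta^2-\beta_0^2|$, which tends to zero with $\delta$. Since $|\cos x-\cos y|\le\min(2,|x^2-y^2|)$, the estimate \eqref{eq:tail} with $k=n$ shows that the error is at most $(C\theta_\delta+o(1))/M$.

Finally, by \eqref{eq:density} and the substitution $x=y/b$,
\[
 \int_{Q_\delta}\Big(1-\cos\frac{\beta_0}{b\,\Pi}\Big)\,da
 =\frac{2^n}{(n-1)!\,b}\int_0^{b\delta^n}\Big(1-\cos\frac{\beta_0}{y}\Big)\log^{n-1}\frac{b\delta^n}{y}\,dy .
\]
In this range we have $0\le\log(b\delta^n/y)/\log b\le1+\log^+(1/y)$, and the quotient tends to one for each fixed $y$. Moreover $\int_0^\infty(1-\cos(\beta_0/y))\,dy=\pi|\beta_0|/2$ and $Mb^{-1}\log^{n-1}b\to1$. By dominated convergence, $M$ times the last display tends to $\kappa|\beta_0|$. Letting $\delta\to0$ we obtain \eqref{eq:IM}.
\end{proof}

\subsection{Recurrence}

The next lemma is a form of the recurrence of the Cauchy random walk. We include the short proof.

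\begin{lem}\label{lem:rec}
Let $v_0\colon\R\to[0,1]$ be continuous and vanish on some open interval. Define $v_{k+1}=\min(v_k,P*v_k)$. Then each $v_k$ is continuous, and $v_k(x)\downarrow0$ for every $x$.
\end{lem}

\begin{proof}
Continuity is clear. Let $v=\lim_kv_k$. Then $w=P*v-v\ge0$. The $k$-fold convolution of $P$ is
\[
 P_k(x)=\frac{k}{\pi(k^2+x^2)}\ge\frac{P(x)}k .
\]
Therefore, for every $N$,
\[
 (P*w)(0)\sum_{k=1}^N\frac1k\le\sum_{k=1}^N(P_k*w)(0)=(P_{N+1}*v)(0)-(P*v)(0)\le1 .
\]
It follows that $w=0$ almost everywhere. Since $v$ vanishes on an interval, $P*v$ vanishes at some point. Hence $v=0$ almost everywhere, and then $v\le P*v=0$ everywhere.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:approx}}

Choose a continuous $v_0\colon\R\to[0,1]$ with $v_0(x)=0$ for $|x|\le\varepsilon/4$ and $v_0(x)=1$ for $|x|\ge\varepsilon/2$. With $v_k$ as in Lemma~\ref{lem:rec}, define the continuous functions
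\[
 W_k(w)=v_k(\Re w)+\min(1,2|\Im w|/\varepsilon),\qquad w\in\C .
\]
Note that $0\le W_k\le2$, and that $W_0(w)\ge1$ if $|w|>\varepsilon$.

We claim that for every measurable $\psi\colon Q\to\C$, every $k\ge0$ and every $\eta>0$, there is a sum of poles $S$ of weight less than $\eta$ with
\begin{equation}\label{eq:step}
 \int_QW_k(\psi-S)\le\int_QW_{k+1}(\psi)+\eta .
\end{equation}
Let
\[
 H=\{t\in Q:\ (P*v_k)(\Re\psi(t))<v_k(\Re\psi(t))\}.
\]
By Lusin's theorem there is a continuous $\phi$ which equals $\kappa^{-1}1_H(t)\prod_i\zeta_i'(t_i)$ outside a set $Z$ with $|Z|<\eta/4$. Let $S_M$ be given by Lemma~\ref{lem:random}. For almost every $t\notin Z$, the variable $S_M(t)$ converges in distribution to $1_H(t)X$. This limit is real, so the definitions of $H$ and $v_{k+1}$ give
\[
 \E\,W_k(\psi(t)-S_M(t))\to\E\,W_k(\psi(t)-1_H(t)X)=W_{k+1}(\psi(t)).
\]
By Fubini's theorem and bounded convergence,
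\[
 \limsup_{M\to\infty}\E\int_QW_k(\psi-S_M)\le\int_QW_{k+1}(\psi)+\frac\eta2 .
\]
For large $M$, some realization of $S_M$ thus satisfies \eqref{eq:step} and has weight less than $\eta$. This proves the claim.

Since $\rho$ is real, Lemma~\ref{lem:rec} provides $N\ge1$ with $\int_QW_N(\rho)<\varepsilon/2$. Apply the claim with $\eta=\varepsilon/(2N)$ for $k=N-1,N-2,\dots,0$ in turn. At each step $\psi$ is $\rho$ minus the sums of poles chosen earlier. The total $S$ of these $N$ sums has weight less than $\varepsilon$, and
\[
 |\{|S-\rho|>\varepsilon\}|\le\int_QW_0(\rho-S)\le\int_QW_N(\rho)+N\eta<\varepsilon .\qed
\]

\subsection{Proof of Theorem~\ref{thm:C}(2)}

Let $(\rho_m)$ be a sequence of real continuous functions on $\Gamma$ in which every member of a countable dense set occurs infinitely often. Let $\varepsilon_m=c2^{-m}\varepsilon$, where $c>0$ is small. Take $S_m$ from Theorem~\ref{thm:approx} for $\rho_m$ and $\varepsilon_m$, and set
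\[
 F=\bigcap_{m\ge1}\{x\in\Gamma:\ |S_m(x)-\rho_m(x)|\le\varepsilon_m\}.
\]
This set is compact, and $\nu(\Gamma\setminus F)<\varepsilon$ if $c$ is small enough.

Suppose that $\sigma$ is supported in $F$ and that $|\Ca\sigma|\le A\,\omega(L)$ in $\Omega$. By \eqref{eq:dual},
\[
 \Big|\int\rho_m\,d\sigma\Big|\le\varepsilon_m\|\sigma\|+\Big|\int S_m\,d\sigma\Big|\le\varepsilon_m(\|\sigma\|+A).
\]
Thus $\sigma$ annihilates a dense set of real continuous functions, and $\sigma=0$.\qed

\section{Solutions in $\B_n$}\label{sec:B}

For $x\in\C^n$ we denote by $x^{(i)}$ the point obtained by deleting $x_i$. The same notation is used for product measures.

\subsection{Construction of solutions}

We cannot make $\Ca(f\nu)$ bounded, but we can make the $n$ partial Cauchy integrals of $f$ bounded simultaneously. The measures in the following result need not be doubling.

\begin{prop}\label{prop:exist}
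Let $\nu_1,\dots,\nu_n$ be measures satisfying the hypotheses of {\rm(F3)}, with constant $A$. Assume that their supports $K_i$ are compact and have zero area. Let $\nu=\nu_1\times\dots\times\nu_n$, and let $E\subset\C^n$ be compact. Then there is $f$ with $0\le f\le1_E$ and $\int f\,d\nu\ge\nu(E)/2$ such that, for each $i$ and $\nu^{(i)}$-almost every $x^{(i)}$,
\begin{equation}\label{eq:partial}
 \sup_{z\notin K_i}\Big|\int\frac{f(x)}{z-x_i}\,d\nu_i(x_i)\Big|\le2nA .
\end{equation}
Moreover, $\|\Ca(f\nu)\|_{\B_n}\lesssim1$, with a constant independent of $E$.
\end{prop}

\begin{proof}
We may assume that $\nu(E)>0$. The set
\[
 \mathcal F=\Big\{f:\ 0\le f\le1_E,\ \int f\,d\nu\ge\nu(E)/2\Big\}\subset L^\infty(\nu)
\]
is convex and weak$^*$ compact. Fix finite sets $Z_i\subset\C\setminus K_i$. Let $Jf$ be the family of the integrals in \eqref{eq:partial}, indexed by $i$ and $z\in Z_i$. Each integral is an element of $L^\infty(\nu^{(i)})$, and $J$ is a weak$^*$ continuous map into the $\ell^\infty$-sum of these spaces.

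Suppose that $\|Jf\|>2nA$ for all $f\in\mathcal F$. By the Hahn--Banach theorem there are $g_{i,z}\in L^1(\nu^{(i)})$ with $\sum_{i,z}\|g_{i,z}\|_1=1$ such that
\begin{equation}\label{eq:HB}
 \Re\int fh\,d\nu>2nA\quad\text{for all }f\in\mathcal F,
\end{equation}
where
\[
 h=\sum_{i=1}^nh_i,\qquad h_i(x)=\sum_{z\in Z_i}\frac{g_{i,z}(x^{(i)})}{z-x_i}.
\]
For fixed $x^{(i)}$, the function $h_i$ is the Cauchy integral of a measure of total variation $\sum_z|g_{i,z}(x^{(i)})|$. So (F3) and Fubini's theorem give
\[
 \nu\{|h|>t\}\le\sum_i\nu\{|h_i|>t/n\}\le nA/t .
\]
Take $t=2nA/\nu(E)$ and $f=1_{E\cap\{|h|\le t\}}$. Then $f\in\mathcal F$ and $|\int fh\,d\nu|\le2nA$, contrary to \eqref{eq:HB}.

Hence the weak$^*$ compact set $\{f\in\mathcal F:\|Jf\|\le2nA\}$ is non-empty. Let the $Z_i$ increase to dense subsets of $\C\setminus K_i$, and take $f$ in the intersection of the resulting sets. By continuity in $z$, it satisfies \eqref{eq:partial}.

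For a bounded and compactly supported $a$ put $\tilde a(x)=\int a(z)(z-x)^{-1}\,dz$. Then
\[
 \int\Ca(f\nu)\,a_1\otimes\dots\otimes a_n=\int f(x)\prod_{j=1}^n\tilde a_j(x_j)\,d\nu(x).
\]
If $a_j$ is an atom on $B(c,r)$, then $|\tilde a_j(x)|\lesssim r(r+|x-c|)^{-2}$, and so $\int|\tilde a_j|\,d\nu_j\lesssim1$ by linear growth. In the remaining variable $x_i$ we integrate first. Since $K_i$ has zero area, \eqref{eq:partial} bounds this integral by $2nA\|a_i\|_1$. This proves the estimate in $\B_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
By (F2), Proposition~\ref{prop:exist} applies to the length measures $\nu_i$ on $\Gamma_i$. From \eqref{eq:partial} and linear growth,
\[
 |\Ca(f\nu)(z)|\le2nA\prod_{j=2}^n\int\frac{d\nu_j(x_j)}{|z_j-x_j|}\lesssim L(z)^{n-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of {\rm(ii)}$\Rightarrow${\rm(i)} in Theorem~\ref{thm:A}]
By (F1) there are Lipschitz graphs $\Gamma_i$ with $\nu(E\cap\Gamma)>0$. Apply Proposition~\ref{prop:exist} to $E\cap\Gamma$. Then $u=\Ca(f\nu)\in\B_n$, and $\Dd u=\pi^nf\nu$ is non-zero and supported in $E$.
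\end{proof}

\subsection{Structure of solutions}

We start with a version of Painlev\'e's covering argument; compare \cite{HP}.

\begin{lem}\label{lem:cover}
Let $K\subset\C$ be compact with $\Hh(K)<\infty$. Let $\Lambda$ be a linear functional on the compactly supported Lipschitz functions. Assume that $\Lambda\varphi=0$ if $\spt\varphi\cap K=\emptyset$, and that $|\Lambda\varphi|\le r^2\Lip(\varphi)$ if $\varphi$ is supported in a disc of radius $r$. Then $|\Lambda\psi|\le16\int_K|\psi|\,d\Hh$ for all $\psi$.
\end{lem}

\begin{proof}
Let $\delta>0$, and split $K$ into finitely many Borel sets $K_l$ of diameter at most $\delta$. Cover each $K_l$ by open discs, centred in $K_l$ and of radii at most $\delta$, whose radii add up to at most $2\Hh(K_l)+\delta_l$. Here $\sum_l\delta_l\le\delta$. Pass to a finite subcover $D_1,\dots,D_N$ of $K$ with radii $r_1\ge\dots\ge r_N$.

Let $0\le\chi_k\le1$ be $r_k^{-1}$-Lipschitz, equal to one on $D_k$ and to zero outside $2D_k$. Put
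\[
 \varphi_k=\max_{m\le k}\chi_m-\max_{m<k}\chi_m ,
\]
where an empty maximum is zero. Then $\varphi_k$ vanishes outside $2D_k$, we have $\Lip(\varphi_k)\le2/r_k$, and $\sum_k\varphi_k=1$ near $K$. Therefore
\[
 |\Lambda\psi|\le\sum_k|\Lambda(\psi\varphi_k)|\le\sum_k\Big(8r_k\sup_{2D_k}|\psi|+4r_k^2\Lip(\psi)\Big).
\]
If $D_k$ belongs to the cover of $K_l$, then $\sup_{2D_k}|\psi|\le\inf_{K_l}|\psi|+3\delta\Lip(\psi)$. So the right side is at most $16\int_K|\psi|\,d\Hh+O(\delta)$. Let $\delta\to0$.
\end{proof}

\begin{prop}\label{prop:structure}
Let $\|u\|_{\B_n}\le1$ and $\spt\Dd u\subset\mathbf E$. Then $\Dd u=f\mu$ with $\|f\|_{L^\infty(\mu)}\lesssim1$. Moreover, for each $i$ and $\mu^{(i)}$-almost every $x^{(i)}$,
\begin{equation}\label{eq:slices}
 \sup_{z\notin E_i}\Big|\int\frac{f(x)}{z-x_i}\,d\mu_i(x_i)\Big|\lesssim1 .
\end{equation}
The implicit constants depend only on $n$.
\end{prop}

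\begin{proof}
For compactly supported Lipschitz functions $\varphi_j$ on $\C$ put
\[
 \Lambda(\varphi_1,\dots,\varphi_n)=(-1)^n\int u\,\dbar\varphi_1\otimes\dots\otimes\dbar\varphi_n .
\]
By mollification, this vanishes if $\spt\varphi_j\cap E_j=\emptyset$ for some $j$. If $\varphi_j$ is supported in a disc of radius $r$, then $\dbar\varphi_j$ is $r^2\Lip(\varphi_j)$ times an atom. Fix $i$, and apply Lemma~\ref{lem:cover} in the variables $j\ne i$, one after another. We obtain
\begin{equation}\label{eq:mixed}
 |\Lambda(\varphi_1,\dots,\varphi_n)|\lesssim\|\dbar\varphi_i\|_{L^1(\C)}\prod_{j\ne i}\|\varphi_j\|_{L^1(\mu_j)} .
\end{equation}
One more application, in the variable $i$, gives $|\Lambda|\lesssim\prod_j\|\varphi_j\|_{L^1(\mu_j)}$. A bounded multilinear form on $L^1(\mu_1)\times\dots\times L^1(\mu_n)$ is given by integration against some $f\in L^\infty(\mu)$ of the same norm. Since tensor products span a dense set of test functions, $\Dd u=f\mu$.

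Let $z\notin E_i$. Choose $r_0<r_1$ such that $E_i\subset\{x:2r_0\le|x-z|\le r_1\}$. Let $\chi$ be a standard cutoff which equals one on this annulus and vanishes unless $r_0\le|x-z|\le2r_1$. For $\varphi_i(x)=\chi(x)/(z-x)$ we have $\|\dbar\varphi_i\|_{L^1(\C)}\lesssim1$. Then \eqref{eq:mixed} shows that the integral in \eqref{eq:slices} is bounded in $L^\infty(\mu^{(i)})$, uniformly in $z$. We use this for a countable dense set of points $z$, and conclude by continuity.
\end{proof}

\subsection{Removability}

The following is a local form of David's theorem.

\begin{lem}\label{lem:local}
If $g\in L^\infty(\mu_i)$ and $v=C(g\mu_i)$ is bounded outside $E_i$, then $g=0$ almost everywhere on $U_i$.
\end{lem}

\begin{proof}
Otherwise there is a point $x\in U_i$ with $g(x)\ne0$ which satisfies the density bounds in (F1) and is a Lebesgue point of $g$ and of $1_{U_i}$ with respect to $\mu_i$. Let $r\to0$ along a sequence with $\mu_i(B(x,r))\ge r/2$ and $\mu_i(B(x,2r))\le6r$. Let $\varphi$ be smooth, with $1_{B(x,r)}\le\varphi\le1_{B(x,2r)}$ and $|\nabla\varphi|\lesssim1/r$. Then
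\[
 \Big|\int\varphi g\,d\mu_i\Big|\ge|g(x)|\,r/2-o(r).
\]
By \eqref{eq:V}, the function $C(\varphi g\mu_i)=V_\varphi v$ is bounded uniformly in $r$. It is holomorphic outside $K=E_i\cap B(x,2r)$. Hence $\gamma(K)\ge cr$ for small $r$, with $c>0$ independent of $r$. On the other hand, (F5) gives
\[
 \gamma(K)\lesssim\gamma(K\cap U_i)+\gamma(K\cap R_i)\le\Hh(K\cap R_i)=o(r).
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of {\rm(i)}$\Rightarrow${\rm(ii)} in Theorem~\ref{thm:A}]
Let $u\in\B_n$ with $\spt\Dd u\subset E$ and $\Dd u\ne0$. By Proposition~\ref{prop:structure}, $\Dd u=f\mu$, where $f$ vanishes almost everywhere outside $E$. By \eqref{eq:slices}, Lemma~\ref{lem:local} applies to almost every slice of $f$ in each direction. So $f$ vanishes almost everywhere on each of the sets $\{x:x_i\in U_i\}$. As $f\mu\ne0$, we must have $\mu(E\cap\mathbf R)>0$.
\end{proof}

\section{Bounded solutions}\label{sec:bounded}

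\begin{proof}[Proof of Theorem~\ref{thm:B}]
First let $\Gamma$ be a product of Lipschitz graphs, and let $F\subset\Gamma$ be a set given by Theorem~\ref{thm:C}(2) with $\omega\equiv1$. We check that $F$ is $L^\infty$-removable. Let $u\in L^\infty$ with $\spt\Dd u\subset F$. By Proposition~\ref{prop:structure}, $\sigma=\Dd u$ is a finite measure. By \eqref{eq:loc} with $\varphi=1$ near $\Gamma$, the function $\Ca\sigma$ is essentially bounded. It is continuous in $\Omega$, hence bounded there, and so $\sigma=0$.

By (F1), the set $\mathbf R$ is covered, up to a $\mu$-null set, by countably many products of Lipschitz graphs. We apply the previous paragraph to each of them, with $\varepsilon=1,\frac12,\frac13,\dots$, and intersect the resulting sets with $\mathbf E$. This gives countably many $L^\infty$-removable compact sets, whose union $Y\subset\mathbf E$ satisfies $\mu(\mathbf R\setminus Y)=0$.

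The set $Y$ is $L^\infty$-removable by Lemma~\ref{lem:Baire}. Its complement $\mathbf E\setminus Y$ is even $\B_n$-removable, by the implication (i)$\Rightarrow$(ii) of Theorem~\ref{thm:A}. This proves the first assertion.

For the second one, choose compact sets $F_1\subset Y$ and $F_2\subset\mathbf E\setminus Y$ with $\mu(\mathbf E\setminus(F_1\cup F_2))<\varepsilon$. Their union is $L^\infty$-removable by Lemma~\ref{lem:Baire}.
\end{proof}

\begin{cor}\label{cor:compact}
Let $n\ge2$, and let $\Gamma$ be a product of Lipschitz graphs or circles. Then $\gamma_n(\Gamma)>0$, but $\Gamma$ is the union of two compact sets of arbitrarily small capacity.
\end{cor}

\begin{proof}
We have $\gamma_n(\Gamma)\ge\prod_i\gamma(\Gamma_i)>0$. Take $S$ from Theorem~\ref{thm:approx}, with $\rho\equiv1$ and $\omega\equiv1$. Let
\[
 F=\{x\in\Gamma:|S(x)-1|\le2\varepsilon\},\qquad F'=\{x\in\Gamma:|S(x)-1|\ge2\varepsilon\}.
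\]
If $\spt T\subset\Gamma$ and $\|\Ca T\|_\infty\le1$, then $T=f\nu$ with $|f|\lesssim1$, by Proposition~\ref{prop:structure}. Hence $\gamma_n(F')\lesssim\nu(F')\lesssim\varepsilon$. If $\spt T\subset F$, then \eqref{eq:dual} gives
\[
 |\langle T,1\rangle|\le\Big|\int Sf\,d\nu\Big|+2\varepsilon\|f\|_{L^1(\nu)}\lesssim\varepsilon .\qedhere
\]
\end{proof}

\section{$L^2$ boundedness on subsets}\label{sec:L2}

It remains to prove the equivalence of (ii) and (iii) in Theorem~\ref{thm:A}. If (ii) holds, then by (F1) we can take $G=E\cap\Gamma$ for a suitable product $\Gamma$ of Lipschitz graphs. The operator $\Ca_\epsilon$ is a tensor product, so (iii) follows from (F2).

For the converse we cannot pass to a product subset, since a set of positive measure need not contain one of positive measure. We pass to slices instead.

\begin{lem}\label{lem:slice}
Let $n\ge2$, and let $G\subset\mathbf E$ be a Borel set with $\|1_G\Ca_\epsilon1_G\|\le N$ for all $\epsilon$. For $\mu_n$-almost every $x$, the $(n-1)$-parameter Cauchy integral is bounded on $G_x=\{x':(x',x)\in G\}$, with norm at most $8N$.
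\end{lem}

\begin{proof}
Let $\mu'=\mu^{(n)}$, and consider the bounded $L^2(\mu')$-valued function $h(x)=1_{G_x}$. Put
\[
 H_k=\{y:\ \mu_n(B(y,t))\le3t\text{ for all }t<1/k\}.
\]
By (F1), these sets exhaust $E_n$ up to a null set. So $\mu_n$-almost every $x$ has the following three properties: it is a Lebesgue point of $h$, it is a density point of some $H_k$, and the discs $B=B(x,r)$ satisfy $\mu_n(B)\ge r/2$ along a sequence $r\to0$. Fix such a point and such a sequence.

Fix also $\epsilon'\in(0,\infty)^{n-1}$ and bounded functions $f',g'$ of norm one in $L^2(\mu')$. The bilinear form
\[
 \Lambda(h_1,h_2)=\int\Ca_{\epsilon'}(h_1f')\,h_2g'\,d\mu'
\]
is continuous on $L^2(\mu')$. We test $1_G\Ca_\epsilon1_G$, with $\epsilon=(\epsilon',r/12)$, on the functions $f'\otimes1_B$ and $g'\otimes r^{-1}(\cdot-x)1_B$. Writing $\Delta=\{(y,w)\in B\times B:|y-w|>r/12\}$, we get
\[
 \Big|\iint_\Delta\frac{y-x}{r(y-w)}\,\Lambda(h(w),h(y))\,d\mu_n(y)\,d\mu_n(w)\Big|\le N\mu_n(B).
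\]
The scalar kernel is at most $12/r$ on $\Delta$. As $x$ is a Lebesgue point, replacing $h(w)$ and $h(y)$ by $h(x)$ causes an error $o(\mu_n(B)^2/r)$. By symmetrization in $y$ and $w$,
\[
 \iint_\Delta\frac{y-x}{r(y-w)}\,d\mu_n(y)\,d\mu_n(w)=\frac{(\mu_n\times\mu_n)(\Delta)}{2r}.
\]
For $y\in H_k$ and small $r$ we have $\mu_n(B(y,r/12))\le r/4\le\mu_n(B)/2$. Thus $(\mu_n\times\mu_n)(\Delta)\ge(\frac12-o(1))\mu_n(B)^2$. Dividing by $\mu_n(B)^2/r$, we arrive at
\[
 \tfrac14|\Lambda(h(x),h(x))|\le\frac{Nr}{\mu_n(B)}+o(1)\le2N+o(1).
\]
The point $x$ was chosen independently of $\epsilon'$, $f'$ and $g'$, so the lemma follows.
\end{proof}

Assume now that (iii) holds. We apply Lemma~\ref{lem:slice} successively in the variables $x_n,\dots,x_2$. For almost every choice of these variables, the Cauchy integral is bounded on the remaining slice of $G$ in $E_1$. By (F4) this slice is rectifiable, so it meets $U_1$ in a set of zero length. Fubini's theorem gives $\mu(G\cap\{x:x_1\in U_1\})=0$, and the same holds in the other variables. Hence $\mu(E\cap\mathbf R)\ge\mu(G)>0$. This is (ii), and Theorem~\ref{thm:A} is proved.

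\end{document}
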